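\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title{Implicit Moment Tensor Estimation via Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the implicit moment estimation theorem of Diakonikolas
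and Kane. The theorem says that inner products with a tensor
$M_m=\sum_{i=1}^k w_i v_i^{\otimes m}$, where $w_i\ge 0$, can be estimated in
polynomial time from succinct unbiased estimators of the moments, even when $m$
is large. Earlier analyses show by induction that the hidden tensors
$v_i^{\otimes r}$ stay close to a sequence of subspaces. We bypass that statement
and bound the discarded part of $M_m$ directly, by a Cauchy--Schwarz inequality
between moments. The argument has no error recursion and no eigenvector analysis.
It also gives two improvements:
\begin{itemize}[leftmargin=*]
\item {\bf General Circuits} The estimators may be arbitrary tensor circuits,
rather than sequential ones.
\item {\bf Parametric Rate} After a change to the final projection, the mean
squared error from $N$ samples decays as $N^{-1}$, rather than $N^{-1/2}$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

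In many latent-variable models on $\R^d$, a sample yields an unbiased estimate of
the moment tensor $M_t=\sum_{i=1}^k w_i v_i^{\otimes t}$, where the weights
$w_i\ge0$ and the vectors $v_i$ are the hidden parameters. Learning the model may
call for an order $m$ that grows with $k$. In that regime, $M_m$ has too many
entries to store, or to estimate one at a time.

Building on Li and Liu~\cite{LL22}, Diakonikolas and Kane~\cite{DK25} proved that
inner products with $M_m$ can still be estimated in polynomial time. This is the
main result of their paper. From it they derive learning algorithms for mixtures
of linear regressions, spherical Gaussian mixtures and one-hidden-layer networks.
{\em Our contribution is a short, self-contained proof of this main result at full
strength.} We do not revisit the derivation of its applications.

\subsection{Main Result: A Direct Analysis of Implicit Moment Estimation}

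Here is a rough form of the theorem. The precise form is
Proposition~\ref{prop:main}, which contains \cite[Proposition~3.2]{DK25}.

\begin{proposition}[Implicit Moment Estimation, Informal]\label{prop:informal}
Suppose that small circuits with random inputs provide unbiased estimators of
$M_2,M_4,\ldots,M_{2m}$ and $M_m$, with variance at most $V$ in every direction.
Suppose that another such circuit provides an unbiased estimator of a tensor $T$,
with second moment at most $V$ in every direction. Then $N$ samples of each, and
polynomial time, suffice to estimate $\langle T,M_m\rangle$ with mean squared error
\[
\poly\Big(k,m,d,V,\sum_i w_i\Big)\,\big(1+\max_i\|v_i\|_2\big)^{2m}\big/\sqrt N\;.
\]
\end{proposition}

\paragraph{Comparison to Prior Work}
The estimator is essentially that of \cite{LL22,DK25}; what we simplify is the
proof. The estimator builds subspaces $U_r\subseteq U_{r-1}\otimes\R^d$ of
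dimension at most $k$. The analysis in \cite{DK25} derives a recursion for the
distances from the tensors $\sqrt{w_i}\,v_i^{\otimes r}$ to $U_r$ by a singular
value perturbation argument (Lemma~3.9 there). It then solves the recursion and
transfers the bound to $M_m$ (Claim~3.10 there).

The shortest later analysis that we know is due to Zheng~\cite[Lemma~3.5]{Zhe26}.
It is stated for unit vectors and the even moments of a ReLU network. It follows
the same plan with a cleaner recursion, for the weighted sum of the squared
distances, which comes from Pythagoras' theorem and the optimality of the leading
eigenspace. To reach Proposition~\ref{prop:informal} that way, one must still
transfer the bound to $M_m$ and treat general queries and circuits.

Our proof differs in three ways.
\begin{itemize}[leftmargin=*]
\item It never bounds the distance from a hidden tensor to $U_r$. A single
inequality with a two-line proof (Lemma~\ref{lem:cs}) takes the place of both the
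recursion and the transfer to $M_m$.
\item Each round is analyzed by the triangle inequality, with no assumption on the
accuracy of the earlier rounds. We therefore need no spectral estimates and no
success events.
\item The two definitions and three lemmas on recursive pseudo-projections
in~\cite[Section~3.2]{DK25} give way to a known device from algebraic complexity:
running the circuit on matrices (Lemma~\ref{lem:eval}).
\end{itemize}

\subsection{Technical Overview}

\paragraph{The Statistical Argument}
We look at what the algorithm throws away. Round $r$ splits $U_{r-1}\otimes\R^d$
into a part $U_r$ that is kept and a part $Z_r$ that is discarded, so that $M_{2r}$
is small on $Z_r\otimes Z_r$. The orthogonal complement of $U_m$ consists of the
$m$ blocks $Z_r\otimes(\R^d)^{\otimes(m-r)}$. Since the weights are non-negative,
the moments behave like the blocks of a positive semidefinite matrix: a small
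diagonal block forces small off-diagonal blocks. Hence $M_m$ is small on each
discarded block. On $U_m$, which has dimension at most $k$, an empirical average
is accurate.

\paragraph{The Computational Argument}
Every number that the algorithm extracts from a sample is the inner product of a
circuit's output with a sum over the paths of a small graph. Substituting the
graph's adjacency matrices into the circuit computes this number.

\subsection{Prior and Related Work}

\paragraph{Implicit Moments}
Nested projections for moment estimation come from \cite{LL22}, and the general
framework comes from \cite{DK25}. Related computations appear in recent learning
algorithms for positive ReLU networks~\cite{Zhe26,DDWZ26}, Gaussian location
mixtures~\cite{DD26} and regression with self-selection~\cite{Zho26}. Our detailed
comparison of proofs is limited to \cite{DK25} and \cite{Zhe26}.

\paragraph{Tensor Trains and Branching Programs}
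Our individual tools are classical. The orthogonal decomposition
\eqref{eqn:split} underlies the error analysis of the tensor-train
SVD~\cite{Ose11}. Lemma~\ref{lem:cs} is an instance of the inequality
$\|X^\top Y\|_F^2\le\|X^\top X\|_F\|Y^\top Y\|_F$. Branching programs of the kind
used here go back to Nisan~\cite{Nis91}, and Lemma~\ref{lem:eval} is the matrix
substitution used for Hadamard products by Arvind, Joglekar and
Srinivasan~\cite{AJS09}. The subspace in Section~\ref{sec:rate} is modeled on the
tangent space to the tensor-train manifold~\cite{HRS12}. We prove everything that
we use.

\subsection{Organization}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:main} proves the
main result. Section~\ref{sec:rate}, on which that proof does not depend, obtains
the faster rate.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation}
Let $\T_t=(\R^d)^{\otimes t}$, with $\T_0=\R$ and $v^{\otimes0}=1$. These spaces
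carry the entrywise inner product and its norm $\|\cdot\|_2$. For a subspace
$H\subseteq\T_t$, let $P_H$ be the orthogonal projection onto $H$, and write
\[
\|A\|_H:=\|P_HA\|_2\;.
\]
We have $P_{H\otimes K}=P_H\otimes P_K$. The symbol $\oplus$ always denotes an
orthogonal sum. Given an orthonormal basis of $H$, an element of $H\otimes H$ is a
square matrix, and $\|\cdot\|_2$ is its Frobenius norm. If its column space is
$U\subseteq H$, then it lies in $U\otimes H$.

\paragraph{Random Tensors}
A random tensor $A$ has {\em covariance at most $V$} if
$\var[\langle A,B\rangle]\le V\|B\|_2^2$ for every fixed $B$. It has {\em second
moment at most $V$} if $\E[\langle A,B\rangle^2]\le V\|B\|_2^2$ for every fixed $B$.

\begin{fact}\label{fact:avg}
Let $\ol A$ be the average of $n$ independent copies of a tensor $A$ with
covariance at most $V$. If $H$ is a subspace of dimension at most $q$ that is
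independent of these copies, then $\E\|\ol A-\E A\|_H^2\le qV/n$.
\end{fact}
\begin{proof}
Condition on $H$ and add the variances along an orthonormal basis of $H$.
\end{proof}

\paragraph{Model of Computation}
As in \cite{DK25,Zhe26}, we use exact real arithmetic and regard the singular value
decomposition (SVD) of an explicit matrix as a polynomial-time operation. Its only
use is to find a nearest matrix of rank at most $k$ in Frobenius norm, together
with an orthonormal basis of that matrix's column space.

\section{Main Result: Proof of Proposition~\ref{prop:informal}}\label{sec:main}

We state the result in Section~\ref{ssec:formal}, prove two short lemmas in
Section~\ref{ssec:tools}, and analyze the algorithm in Section~\ref{ssec:alg}.

\subsection{Formal Setting and Statement}\label{ssec:formal}

Fix positive integers $d,k,m$, weights $w_1,\ldots,w_k\ge0$ and vectors
$v_1,\ldots,v_k\in\R^d$. Put
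\[
M_t=\sum_{i=1}^k w_iv_i^{\otimes t}\quad(t\ge0),\qquad
W=\sum_{i=1}^k w_i,\qquad
\rho=\max\{1,\|v_1\|_2,\ldots,\|v_k\|_2\}\;,
\]
so that $\|M_t\|_2\le W\rho^t$.

\begin{definition}[Tensor Circuit]
The inputs of a {\em tensor circuit} are scalars and vectors in $\R^d$. Each gate
forms the sum of two tensors of the same order, or the tensor product of two
tensors. Scalars count as tensors of order $0$. The {\em size} of the circuit is
its number of inputs and gates.
\end{definition}

The {\em sequential tensor computations} of \cite{DK25} are the tensor circuits in
which every product either has a scalar factor or has a vector as its right factor.

\begin{proposition}[Implicit Moment Estimation]\label{prop:main}
Suppose that we are given the following tensor circuits, each of size at most $S$.
\begin{enumerate}[leftmargin=*]
\item For each $t\in\{2,4,\ldots,2m\}\cup\{m\}$, a circuit $\cS_t$ whose output, on
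an input drawn from an efficiently samplable distribution $\D_t$, has mean $M_t$
and covariance at most $V$.
\item A circuit $\cF_m$ whose output $\cF_m(\cX,\cY)\in\T_m$ has second moment at
most $V$ for independent $\cX\sim X$ and $\cY\sim\D'$, where $\D'$ is efficiently
samplable. Let $T(\cX)=\E_{\cY}[\cF_m(\cX,\cY)]$.
\end{enumerate}
Given $k$, $N$ and one sample $\cX\sim X$, the algorithm of Section~\ref{ssec:alg}
takes at most $N$ samples from each $\D_t$ and from $\D'$, runs in time
$\poly(N,S,d,m)$, and returns a number $\cA$. For every $\tau>0$, with probability
at least $1-\tau$ over the samples from the $\D_t$ and $\D'$,
\begin{equation}\label{eqn:main}
\E_{\cX\sim X}\big[(\cA-\langle T(\cX),M_m\rangle)^2\big]\le
\frac{4mkd\,V(\sqrt V+W)^2\,\rho^{2m}}{\tau\sqrt N}\;.
\end{equation}
\end{proposition}

\paragraph{Discussion}
In a sequential computation, a gate raises the order by at most one. Thus
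$m\le S$, and the running time is $\poly(N,S,d)$. Since also
$\rho\le1+\max_i\|v_i\|_2$, Proposition~\ref{prop:main} implies
\cite[Proposition~3.2]{DK25} as stated there.

\subsection{Moment Tensors, Branching Programs and their Properties}\label{ssec:tools}

The first lemma is where non-negativity of the weights does its work.

\begin{lemma}[Cauchy--Schwarz for Moments]\label{lem:cs}
For all $r,s\ge0$ and all subspaces $H\subseteq\T_r$ and $K\subseteq\T_s$,
\[
\|M_{r+s}\|_{H\otimes K}^2\le\|M_{2r}\|_{H\otimes H}\,\|M_{2s}\|_{K\otimes K}\;.
\]
\end{lemma}
\begin{proof}
With $x_i=P_Hv_i^{\otimes r}$ and $y_i=P_Kv_i^{\otimes s}$, the claim reads
\[
\sum_{i,j}w_iw_j\langle x_i,x_j\rangle\langle y_i,y_j\rangle\le
\Big(\sum_{i,j}w_iw_j\langle x_i,x_j\rangle^2\Big)^{1/2}
\Big(\sum_{i,j}w_iw_j\langle y_i,y_j\rangle^2\Big)^{1/2}.
\]
This is the Cauchy--Schwarz inequality with weights $w_iw_j\ge0$.
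\end{proof}

The second lemma is needed only for the running time.

\begin{definition}[Branching Program]
A {\em branching program} is a graph with layers $0,\ldots,t$, whose first and last
layers are single vertices, called the source and the sink. Each edge goes from one
layer to the next and is labeled by a vector in $\R^d$. The program computes the
sum, over all paths from source to sink, of the tensor product of the labels along
the path.
\end{definition}

Identifying the sink of a program for $B$ with the source of a program for $B'$
gives a program for $B\otimes B'$.

\begin{lemma}[Matrix Substitution; cf.~\cite{AJS09}]\label{lem:eval}
Let $A\in\T_t$ be the output of a tensor circuit of size $S$ on a given input. Let
$B\in\T_t$ be computed by a given branching program with $q$ vertices. Then
$\langle A,B\rangle$ can be computed in time $\poly(S,d,q)$.
\end{lemma}
\begin{proof}
For $u\in\R^d$, let $\pi(u)$ be the $q\times q$ adjacency matrix of the program in
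which an edge labeled $\ell$ has weight $u\cdot\ell$. Extend $\pi$ linearly to
tensors by $\pi(1)=I$ and
$\pi(u_1\otimes\cdots\otimes u_s)=\pi(u_1)\cdots\pi(u_s)$. The (source, sink) entry
of $\pi(A)$ is $\langle A,B\rangle$: for $A=u_1\otimes\cdots\otimes u_t$ this is the
expansion of a matrix product over paths, and both sides are linear in $A$. Since
$\pi$ takes sums to sums and tensor products to matrix products, we obtain $\pi(A)$
by running the circuit on the images of its inputs.
\end{proof}

\subsection{Algorithm and Analysis}\label{ssec:alg}

\begin{center}
\fbox{\parbox{0.94\textwidth}{
{\bf Algorithm} {\tt Nested-Projection}

\smallskip
{\bf Input:} $k$, $N$, the circuits $\cS_t$ and $\cF_m$, access to $\D_t$ and
$\D'$, and one sample $\cX\sim X$.

{\bf Output:} An estimate $\cA$ of $\langle T(\cX),M_m\rangle$.

\begin{enumerate}[leftmargin=*]
\item If $N<2k$, return $0$. Otherwise, let $n=\lfloor N/2\rfloor$ and $U_0=\R$.
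Each average below is taken over $n$ fresh samples.
\item For $r=1,\ldots,m$:
\begin{enumerate}
\item Let $H_r=U_{r-1}\otimes\R^d$.
\item Let $A_r$ be the projection onto $H_r\otimes H_r$ of the average output of
$\cS_{2r}$.
\item Let $L_r\in H_r\otimes H_r$ be a matrix of rank at most $k$ nearest to $A_r$.
Let $U_r\subseteq H_r$ be its column space.
\end{enumerate}
\item Let $\wh M$ be the projection onto $U_m$ of the average output of $\cS_m$.
\item Let $\ol F$ be the average of $\cF_m(\cX,\cY)$ over samples $\cY\sim\D'$.
Return $\cA=\langle\ol F,\wh M\rangle$.
\end{enumerate}
}}
\end{center}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
If $N<2k$, then by Jensen's inequality the error is
$\E\langle T(\cX),M_m\rangle^2\le VW^2\rho^{2m}$, which implies \eqref{eqn:main}
for $\tau\le1$. So let $N\ge2k$, in which case $n\ge N/3$. No distribution is used
in more than two averages, so the sample bound holds.

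\paragraph{One Round}
Define $Z_r$ by $H_r=U_r\oplus Z_r$, and let
$\delta_r=\|M_{2r}\|_{Z_r\otimes Z_r}$. The projection of $M_{2r}$ onto
$H_r\otimes H_r$ is $A_r^*=\sum_iw_i(P_{H_r}v_i^{\otimes r})^{\otimes2}$. It has rank
at most $k$, so $\|L_r-A_r\|_2\le\|A_r^*-A_r\|_2$. Moreover, $L_r\in U_r\otimes H_r$
is orthogonal to $Z_r\otimes Z_r$. The triangle inequality now gives
\[
\delta_r=\|A_r^*-L_r\|_{Z_r\otimes Z_r}\le\|A_r^*-L_r\|_2\le2\|A_r^*-A_r\|_2\;.
\]
The space $H_r$ has dimension at most $kd$ and depends only on earlier samples.
By Fact~\ref{fact:avg},
\begin{equation}\label{eqn:delta}
\E[\delta_r^2]\le4k^2d^2\,V/n\;.
\end{equation}

\paragraph{The Error of $\wh M$}
The splittings $U_{r-1}\otimes\R^d=U_r\oplus Z_r$, starting from $U_0=\R$, give
\begin{equation}\label{eqn:split}
\T_t=U_t\oplus\bigoplus_{r=1}^t\big(Z_r\otimes\T_{t-r}\big)\qquad(0\le t\le m)\;.
\end{equation}
As $\wh M\in U_m$, Pythagoras' theorem and Lemma~\ref{lem:cs} show that
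\[
\|\wh M-M_m\|_2^2
=\|\wh M-M_m\|_{U_m}^2+\sum_{r=1}^m\|M_m\|_{Z_r\otimes\T_{m-r}}^2
\le\|\wh M-M_m\|_{U_m}^2+\sum_{r=1}^m\delta_r\,\|M_{2(m-r)}\|_2\;.
\]
Taking expectations and using Fact~\ref{fact:avg} and \eqref{eqn:delta}, we get
\begin{equation}\label{eqn:tensor}
\E\|\wh M-M_m\|_2^2\le kV/n+2mkd\,W\rho^{2m}\sqrt{V/n}\;.
\end{equation}

\paragraph{The Error of $\cA$}
Write
\[
\cA-\langle T(\cX),M_m\rangle
=\langle\ol F,\wh M-M_m\rangle+\langle\ol F-T(\cX),M_m\rangle\;.
\]
In the first term, $\ol F$ is independent of $\wh M$, and by convexity it has second
moment at most $V$. Given $\cX$, the second term is an average of $n$ independent
centered variables, so its overall mean square is at most $V\|M_m\|_2^2/n$. Hence,
with the expectation taken over $\cX$ and all the samples,
\begin{equation}\label{eqn:query}
\E\big[(\cA-\langle T(\cX),M_m\rangle)^2\big]
\le2V\,\E\|\wh M-M_m\|_2^2+2VW^2\rho^{2m}/n\;.
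\end{equation}
By \eqref{eqn:tensor}, this is at most $2mkd\,V(\sqrt V+W)^2\rho^{2m}/\sqrt n$.
Since $n\ge N/3$, Markov's inequality over the samples gives \eqref{eqn:main}.

\paragraph{Running Time}
We maintain a layered graph whose layer $r$ has one vertex for each element $b$ of
an orthonormal basis of $U_r$, such that the paths from the source to that vertex
sum to $b$. Layer $0$ is the source, with $b=1$. We work in $H_r$ using the
orthonormal basis $\{b\otimes e_j\}$, where $b$ ranges over layer $r-1$ and $e_j$
over the standard basis of $\R^d$.

The coordinates of any $c\in H_r$ express it as $\sum_bb\otimes u_b$ with
$u_b\in\R^d$. So $c$ is computed at a new vertex, joined to each $b$ by an edge
labeled $u_b$. This constructs layer $r$ from the SVD of $A_r$. It also gives every
$c\in H_r$, and hence every product $c\otimes c'$ of two such tensors, a branching
program with $O(mk)$ vertices.

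The entries of $A_r$, the coordinates of $\wh M$ and the number $\cA$ are averages
of inner products of circuit outputs with, respectively, products $c\otimes c'$ of
basis elements of $H_r$, basis elements of $U_m$, and $\wh M\in H_m$.
Lemma~\ref{lem:eval} computes all of them. The total time is $\poly(N,S,d,m,k)$,
and $k\le N$.
\end{proof}

\section{Estimation at the Parametric Rate}\label{sec:rate}

The square root in \eqref{eqn:tensor} arises because only one of the two factors in
Lemma~\ref{lem:cs} was small. Projecting onto a somewhat larger space makes both
factors small. We are not aware of an earlier statement of the resulting bound.

\begin{proposition}[Parametric Rate]\label{prop:rate}
In Step~3 of the algorithm, replace $U_m$ by
\[
U^+=U_m\oplus\bigoplus_{r=1}^m\big(Z_r\otimes U_{m-r}\big)\;.
\]
Then Proposition~\ref{prop:main} holds with the right side of \eqref{eqn:main}
replaced by $12(mkd)^2\,V(V+W^2)\rho^{2m}/(\tau N)$.
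\end{proposition}
\begin{proof}
The case $N<2k$ is as before. Otherwise, note that $\dim U^+\le mk^2d$, because
$U_m\oplus Z_m=H_m$. Applying \eqref{eqn:split} to $\T_m$, and then again to each
factor $\T_{m-r}$, gives
\[
\T_m=U^+\oplus\bigoplus_{r,s\ge1,\ r+s\le m}\big(Z_r\otimes Z_s\otimes\T_{m-r-s}\big)\;.
\]
Fix such a pair $r,s$. Let $u=m-r-s$, $K=Z_s\otimes\T_u$ and
$y_i=P_{Z_s}v_i^{\otimes s}$. Then
\[
\|M_{2(s+u)}\|_{K\otimes K}^2
=\sum_{i,j}w_iw_j\langle y_i,y_j\rangle^2(v_i\cdot v_j)^{2u}\le\rho^{4u}\delta_s^2\;,
\]
so Lemma~\ref{lem:cs} yields $\|M_m\|_{Z_r\otimes K}^2\le\rho^{2m}\delta_r\delta_s$.
By \eqref{eqn:delta} and Cauchy--Schwarz, $\E[\delta_r\delta_s]\le4k^2d^2V/n$.
Summing over the $\binom m2$ pairs, and using Fact~\ref{fact:avg} on $U^+$, we get
\[
\E\|\wh M-M_m\|_2^2\le\frac{mk^2dV}{n}+\binom m2\frac{4k^2d^2V\rho^{2m}}{n}
\le\frac{2(mkd)^2V\rho^{2m}}{n}\;.
\]
Inequality \eqref{eqn:query} still holds, and Markov's inequality gives the claimed
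error.

For the running time, $U^+$ has an orthonormal basis consisting of elements of
$U_m$ and products $z\otimes b$ with $z\in Z_r$ and $b\in U_{m-r}$. Each has a
branching program with $O(mk)$ vertices. Lemma~\ref{lem:eval} computes the
coordinates of $\wh M$ and $P_{U^+}\ol F$ in this basis, and $\cA$ is their dot
product.
\end{proof}

\section{Conclusions}

Implicit moment estimation rests on one consequence of positivity: if $M_{2r}$ is
small on $Z\otimes Z$, then $M_m$ is small on $Z\otimes\T_{m-r}$. The bound on the
number of components serves only to provide such a subspace $Z$ of codimension at
most $k$ in each round.

We leave two questions open. What is the best dependence on $k$ and $d$ that is
achievable in polynomial time? Does a similar theorem hold when each estimator can
only be evaluated as a black-box polynomial on $\R^d$, so that matrices cannot be
substituted into it?

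\end{document}
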